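\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pH}{\mathop{\mbox{\large\bf H}}}

\begin{document}
\title{Convex Embeddings in Lexicographic Products\\
and the Number of Solutions\\ to their Functional Equations
\footnote{2020 {\it Mathematics Subject Classification}: Primary 06A05,
Secondary 03E04, 03E10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We strengthen the theorem of F.-V.~Kuhlmann, S.~Kuhlmann and Shelah on
convex embeddings of a chain $\Gamma$ in a lexicographic product indexed
by $\Gamma$. If no base point is last and the factors have at most
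$\mu\geq\aleph_0$ elements, such an embedding forces the optimal bound
$|\Gamma|\leq 2^\mu$. For $\Gamma$ without last element, we remove both
convexity and the hypothesis on the base points. We then count, for every
chain $\Delta$ with base point, the solutions of
\[(\Delta^\Gamma)^{\leq 0}\simeq\Gamma\,,\quad \Delta^\Gamma\simeq\Gamma
\quad\mbox{and}\quad(\Delta^\Gamma)^{<0}\simeq\Gamma\;.\]
If the base point is not last, each equation has at most one solution
with more than one element. If it is last, we find the number of solutions
in every cardinality. This answers the uniqueness question of these
authors and completes their existence criterion for the third equation.
\end{abstract}

\section{Introduction}
A {\bf chain} is a totally ordered set. Let $\Gamma$ be a chain, and for
each $\gamma\in\Gamma$ let $\Delta_\gamma$ be a chain with a {\bf base
point} $0_\gamma$. The {\bf support} of $s\in\prod_\gamma\Delta_\gamma$
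is $\supp s=\{\gamma\mid s(\gamma)\neq0_\gamma\}$. The {\bf lexicographic
product}
\[H=\pH_{\gamma\in\Gamma}\Delta_\gamma\]
consists of all $s$ with well-ordered support. Distinct $s,t\in H$ have a
first point of disagreement $d(s,t)\in\Gamma$, and they are ordered by
their values there. The element with empty support is written $0$. When
all factors are one chain $\Delta$ with one base point $0_\Delta$, we
obtain the {\bf lexicographic power} $\Delta^\Gamma$. An embedding is
{\bf convex} if its image is convex. We use $A^{>x}$, $A^{\leq x}$, etc.\
for segments of a chain $A$, and $A^*$ for its reverse. In $A\times B$
the first coordinate dominates. We say that $A$ {\bf contains} $B$ if $B$
embeds in $A$.

Convex embeddings entered the subject in [K--K--S1], where they are used
to show that nontrivial generalized power series fields carry no
exponential. The order-theoretic obstruction was generalized as follows
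in [K--K--S2, Theorem~2].

\begin{theorem}\label{old}
Let $\Gamma\neq\emptyset$ have no last element, and let no $0_\gamma$ be
last in $\Delta_\gamma$. Then no cofinal subset of $\Gamma$ embeds
convexly in $H$.
\end{theorem}

The same paper studies the equations
\[{\rm (I)}\ \ (\Delta^\Gamma)^{\leq0}\simeq\Gamma\,,\qquad
{\rm (II)}\ \ \Delta^\Gamma\simeq\Gamma\,,\qquad
{\rm (III)}\ \ (\Delta^\Gamma)^{<0}\simeq\Gamma\;.\]
Solutions will always be non-empty, and are counted up to isomorphism. It
is shown there that (I) is always solvable, and that (II) is solvable
exactly when $0_\Delta$ is last. For $0_\Delta$ not last, (III) is shown
to be solvable exactly when $\Delta^{<0_\Delta}$ has a last element.
Equation (III) is left undecided when $0_\Delta$ is last and
$\Delta^{<0_\Delta}$ has no last element. The paper closes by asking
whether {\bf special} solutions, those having $\Delta$ as a final
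segment, are unique. Later work ([K--S], [B--K--M--M]) gets around
Theorem~\ref{old} by bounding the cardinality of the supports. Here the
supports are unrestricted.

In Section~\ref{convex} we improve Theorem~\ref{old} in two ways.
Theorem~\ref{dense} allows arbitrary base points, and replaces convex sets
by somewhere dense ones. Theorem~\ref{bound} covers chains with a last
element, about which Theorem~\ref{old} is silent. It says that if no base
point is last, $\Gamma$ embeds convexly in $H$, and the factors have at
most $\mu\geq\aleph_0$ elements, then $|\Gamma|\leq2^\mu$.

Section~\ref{unique} treats the case where $0_\Delta$ is not last. We list
all solutions (Theorem~\ref{uniq}) and find that special solutions are
unique. If $\Delta$ is an ordered abelian group or field, as in the
original application, we also list all chains $\Gamma$ that embed convexly
in $\Delta^\Gamma$ (Corollary~\ref{trans}). Section~\ref{many} treats the
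case where $0_\Delta$ is last and $|\Delta|\geq2$. Now each equation has a
proper class of solutions, and Theorem~\ref{spectrum} gives their exact
number in each infinite cardinality $\kappa$: it is $0$, $\kappa^+$ or
$2^\kappa$. The same construction shows that the conclusion of
Theorem~\ref{old} can fail even if cofinally many base points are not
last. Section~\ref{simul} deals with simultaneous solutions.

\section{Restrictions on convex embeddings}\label{convex}
Put
\[P=\{\gamma\in\Gamma\mid 0_\gamma\mbox{ is not last in }\Delta_\gamma\}\,,\]
and fix $1_\gamma>0_\gamma$ for $\gamma\in P$. For $E\subseteq\Gamma$, let
$H_E\subseteq H$ be the product over $E$. We write
$\langle\gamma_1{:}\delta_1,\ldots,\gamma_k{:}\delta_k\rangle$ for the
element with value $\delta_i$ at $\gamma_i$ and base points elsewhere.

If $E$ is a final segment of $\Gamma$, an {\bf $E$-class} is the set of
all elements of $H$ that agree outside $E$ with a given one. The
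$E$-classes are convex copies of $H_E$, and they are ordered like
$H_{\Gamma\setminus E}$. A {\bf $\gamma$-ball} is a
$\Gamma^{>\gamma}$-class. If $s<t<u$, then
$d(s,u)=\min\{d(s,t),d(t,u)\}$, and for $\gamma\geq\max\{d(s,t),d(t,u)\}$
the $\gamma$-ball of $t$ lies strictly between $s$ and $u$.

For chains $A$ and $B$, write $A\ll B$ if there is a map $f$ from the
well-ordered subsets of $A$ to $B$ such that $f(S)<f(S')$ whenever $S$ is
a proper initial segment of $S'$. This relation persists when $A$ is
shrunk or $B$ is enlarged. Let $B$ be a $\gamma$-ball. For a well-ordered
$S\subseteq P^{>\gamma}$, let $b_S\in B$ have the value $1_\beta$ at
$\beta\in S$ and the value $0_\beta$ at all other $\beta>\gamma$. Then
$S\subsetneq S'$ implies $b_S<b_{S'}$. Hence
\begin{equation}\label{ball}
P^{>\gamma}\ll B\quad\mbox{for every $\gamma$-ball }B\;.
\end{equation}

The next lemma is known. That $A\ll A$ is impossible is due to Kurepa
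[Ku], and the corresponding relation on trees was introduced and shown to
be well-founded in [H--V]. The proof is the matrix argument of
[K--K--S1] and [K--K--S2].

\begin{lemma}\label{wf}
There are no chains $A_n$, $n<\omega$, with $A_{n+1}\ll A_n$ for all $n$.
Hence $A\ll A$ never holds, and every non-empty family of chains has a
$\ll$-minimal member.
\end{lemma}
\begin{proof}
Let $f_n$ witness $A_{n+1}\ll A_n$. By recursion on the ordinal $\alpha$,
for all $n$ at once, put
$a^n_\alpha=f_n(\{a^{n+1}_\beta\mid\beta<\alpha\})$. If all the sequences
$(a^n_\beta)_{\beta<\alpha}$ are strictly increasing, then each
$a^n_\alpha$ is defined and exceeds $a^n_\beta$ for $\beta<\alpha$. So the
set $A_0$ contains every ordinal, which is absurd.
\end{proof}

A subset $D$ of a chain is {\bf somewhere dense} if there is a non-empty
open interval all of whose non-empty open subintervals meet $D$. Otherwise
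it is {\bf nowhere dense}. Every convex set with at least three elements
is somewhere dense.

\begin{theorem}\label{dense}
Let $\Gamma\neq\emptyset$ have no last element, and let the factors and
their base points be arbitrary. Then there is $\gamma_0\in\Gamma$ such
that no somewhere dense subset of $H$ embeds in $P^{>\gamma_0}$.
\end{theorem}
\begin{proof}
If $P$ is not cofinal, choose $\gamma_0$ with $P^{>\gamma_0}=\emptyset$.
So let $P$ be cofinal. Then every ball is infinite, and hence includes a
non-empty open interval. Conversely, every non-empty open interval
includes a ball.

Suppose the theorem fails, and let $\gamma\in\Gamma$. Take an embedding
$f\colon D\to P^{>\gamma}$, where $D$ is dense in some non-empty open
interval. Inside this interval choose a ball $B$, say a $\beta$-ball, and
a point of $D$ above $B$. Then $A=f(D\cap B)$ is a subset of $P^{>\gamma}$
which is bounded above.

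We claim that $A'\ll A$ for every $A'\subseteq P^{>\beta}$ which is bounded
above, say by $\alpha\geq\beta$. For a well-ordered $S\subseteq A'$, choose
$c_S\in D$ in the $\alpha$-ball of $b_S\in B$. If $S\subsetneq S'$, then
$b_S<b_{S'}$ and $d(b_S,b_{S'})\leq\alpha$, so $c_S<c_{S'}$. Thus
$S\mapsto f(c_S)$ proves the claim.

Now repeat the construction with $\beta$ in place of $\gamma$, and so on.
We obtain sets $A_n$ with $A_{n+1}\ll A_n$, contrary to Lemma~\ref{wf}.
\end{proof}

\begin{corollary}\label{nowhere}
Let $\Gamma\neq\emptyset$ have no last element, and suppose that a cofinal
subset $\Gamma'$ embeds convexly in $H$. Then $P\cap\Gamma'$ is nowhere
dense in some non-empty final segment of $\Gamma'$.
\end{corollary}
\begin{proof}
The embedding maps the somewhere dense subsets of
$\Gamma'\cap\Gamma^{>\gamma_0}$ to somewhere dense subsets of $H$.
\end{proof}

Theorem~\ref{old} is the case $P=\Gamma$. We shall see in
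Corollary~\ref{sharp} that $P$ can nevertheless be cofinal, with any
prescribed order type without last element and any prescribed factors.

\medskip
We turn to chains that may have a last element. From now on, $\theta$
denotes an uncountable regular cardinal. A chain is {\bf $\theta$-short}
if it contains neither $\theta$ nor $\theta^*$. A sequence of length
$\theta$ is {\bf progressive} if it is weakly increasing and not
eventually constant. A chain contains $\theta$ if and only if it has a
progressive sequence. The following lemma refines the classical argument
on monotone sequences in lexicographic products (cf.\ [H]).

\begin{lemma}\label{derived}
Assume that no factor contains $\theta$ and that $P$ does not contain
$\theta^*$. For every progressive sequence $(s_\xi)$ in $H$, there is a
progressive sequence $(z_\xi)$ in $\Gamma$ with
$z_\xi\in P\cup\supp s_\xi$ for all $\xi<\theta$. In particular, if
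$\Gamma$ and all factors are $\theta$-short, then so is $H$.
\end{lemma}
\begin{proof}
Fix $\xi$, and consider those $\eta$ with $s_\eta>s_\xi$. The point
$d(s_\xi,s_\eta)$ lies in $P\cup\supp s_\xi$, a set which does not contain
$\theta^*$. It is weakly decreasing in $\eta$, so it is eventually
constant. Call its final value $z_\xi$. For $\xi<\zeta$ and large $\eta$,
\[z_\xi=d(s_\xi,s_\eta)\leq d(s_\zeta,s_\eta)=z_\zeta\;.\]
Suppose that $z_\xi=z$ for all $\xi\geq\xi_0$. Then these $s_\xi$ agree
below $z$, and their values at $z$ form a progressive sequence in
$\Delta_z$, which is impossible. So $(z_\xi)$ is progressive.

For the last assertion, apply this to $H$ and to the product of the
reversed factors, which is $H^*$.
\end{proof}

\begin{theorem}\label{bound}
Let no $0_\gamma$ be last, and let $\Gamma\neq\emptyset$ embed convexly in
$H$. Then $\Gamma$ has a last element, and $\Gamma$ is $\theta$-short
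whenever all factors are. In particular, if $\mu$ is infinite and
$|\Delta_\gamma|\leq\mu$ for all $\gamma$, then $|\Gamma|\leq2^\mu$.
\end{theorem}
\begin{proof}
Let $\iota$ be the embedding. By Corollary~\ref{nowhere}, $\Gamma$ has a
last element; let $a$ be its image. For a final segment $E$ of $\Gamma$,
put
\[E^+=\{\gamma\mid\Gamma^{>\gamma}\subseteq E\}\,,\qquad
B(E)=\{x\mid\iota x\mbox{ lies in the $E$-class of }a\}\;.\]
Both are final segments, and $E^+$ consists of $E$ and the last element of
$\Gamma\setminus E$, if there is one.

\smallskip\noindent
{\it Step 1. If $E\neq\Gamma$, there is $x\notin E$ such that
$\iota(\Gamma^{\geq x})$ meets at most two $E^+$-classes.}

Choose $x\notin E$ for which $\Gamma^{\geq x}$ is $\ll$-minimal. Suppose
that $s<t<u$ in $\iota(\Gamma^{\geq x})$ lie in three different
$E^+$-classes. Then $\gamma=\max\{d(s,t),d(t,u)\}\notin E^+$, so there is
$y>\gamma$ with $y\notin E$. By convexity, $\iota(\Gamma^{\geq x})$
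includes the $\gamma$-ball of $t$. Now (\ref{ball}) gives
$\Gamma^{\geq y}\ll\Gamma^{\geq x}$, a contradiction.

\smallskip\noindent
{\it Step 2. A closed final segment.}

Assume that the factors are $\theta$-short and $\Gamma$ is not. Let $E$ be
a $\theta$-short final segment. By Lemma~\ref{derived}, $B(E)$ is
$\theta$-short. By the same lemma and Step~1, some strictly larger final
segment is $\theta$-short too. Also, countable unions of $\theta$-short
subsets are $\theta$-short. So we can first find an infinite
$\theta$-short final segment $G_0$, and then $\theta$-short final segments
$G_{n+1}\supsetneq G_n$ with $B(G_n)\subseteq G_{n+1}$.

Let $G=\bigcup_nG_n$. Then $G\neq\Gamma$, $G$ has no first element, and
$B(G)=\bigcup_nB(G_n)\subseteq G$. Fix $y\in G_1\setminus G_0$, so that
$\Gamma^{\geq y}$ is infinite. We note:
\begin{quote}
$(*)$ Every non-empty final segment of a $G$-class includes a
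$\gamma$-ball, for each $\gamma\in G$. No $G$-class has a last element.
\end{quote}
Indeed, let $s$ be in the class. As $G^{<\gamma}$ is not well-ordered, it
has an element $\beta\notin\supp s$. Change the value of $s$ at $\beta$ to
$1_\beta$. The $\gamma$-ball of the resulting element lies in the class
and above $s$.

If $z\notin B(G)$, then $\iota(\Gamma^{\geq z})$ includes a non-empty final
segment of the $G$-class of $\iota z$. If moreover $z\in G$, then $(*)$
with $\gamma<z$ gives $\Gamma^{\geq z}\ll\Gamma^{\geq z}$, which is
impossible. Hence $B(G)=G$. It follows that for $z\notin G$, all elements
above $\iota z$ in its $G$-class lie in $\iota(\Gamma\setminus G)$. By
$(*)$, $\Gamma\setminus G$ has no last element, so $G^+=G$.

\smallskip\noindent
{\it Step 3. The contradiction.}

Take $x\notin G$ as in Step~1, and let $C$ be the $G$-class of $\iota x$.
Then $C$ immediately precedes the $G$-class of $a$, and $\iota$ maps
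$\Gamma^{\geq x}\setminus G$ onto $C^{\geq\iota x}$. Every
$\beta\in\Gamma\setminus G$ with $\beta>d(\iota x,a)$ lies in
$\supp\iota x$. For otherwise, changing the value of $\iota x$ at $\beta$
to $1_\beta$ would produce a class strictly between these two. Therefore
$\Gamma\setminus G$ has a non-empty well-ordered final segment, and so
does $C$. By $(*)$, $H_{\Gamma^{>\gamma}}$ is well-ordered for every
$\gamma\in G$.

Since $y\in B(G)$, we can choose $\gamma\in G$ below both $y$ and
$d(\iota y,a)$. Then $\iota$ embeds $\Gamma^{\geq y}$ in the $\gamma$-ball
of $a$, while $z\mapsto\langle z{:}1_z\rangle$ embeds
$(\Gamma^{\geq y})^*$ in $H_{\Gamma^{>\gamma}}$. So $\Gamma^{\geq y}$ and
its reverse are both well-ordered, although $\Gamma^{\geq y}$ is infinite.
This contradiction shows that $\Gamma$ is $\theta$-short.

\smallskip
Finally, take $\theta=\mu^+$. A $\mu^+$-short chain has at most $2^\mu$
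elements. This follows by comparing its order with a well-ordering and
applying the Erd\H{o}s--Rado theorem $(2^\mu)^+\to(\mu^+)^2_2$ of [E--R].
\end{proof}

\begin{remark}
The bound is attained for every infinite $\mu$. Let $\Delta=\mu^*+\mu$,
with any base point, and let $\delta<0_\Delta$. A solution $\Gamma$ of (I)
embeds convexly in $\Delta^\Gamma$ and has two points $\gamma<\gamma'$. It
contains $\Delta$, through
$c\mapsto\langle\gamma{:}\delta,\gamma'{:}c\rangle$. So it has at least
$2^\mu$ non-empty well-ordered subsets, each of which supports an element
of $(\Delta^\Gamma)^{<0}$. Thus $|\Gamma|=2^\mu$.
\end{remark}

\section{Uniqueness of solutions}\label{unique}
To treat (I) and (III) together, let $F(\Gamma)$ stand for
$F_\leq(\Gamma)=(\Delta^\Gamma)^{\leq0}$ or for
$F_<(\Gamma)=(\Delta^\Gamma)^{<0}$. An embedding $\phi$ of chains induces
an embedding $F(\phi)$. If $E$ is a final segment of $\Gamma$, then $F(E)$
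is a final segment of $F(\Gamma)$. A non-empty well-ordered set has a
first element, so $F$ commutes with increasing unions of final segments.

If $0_\Delta$ is first in $\Delta$, the singleton is the only solution of
(I), and (III) has none. {\it In the rest of this section we assume that
$\delta<0_\Delta<1$ for some $\delta,1\in\Delta$.} Then (II) has no
solution ([K--K--S2, Corollary~12]), since $\Gamma\ll\Delta^\Gamma$.

We recall the construction in [K--K--S2, Theorem~9], with a slightly more
general starting point. Let $K$ be a non-empty finite chain which is
isomorphic to a final segment of $F(K)$, and let $j_0$ be the unique such
isomorphism. Put $K_0=K$, $K_{n+1}=F(K_n)$ and $j_{n+1}=F(j_n)$. Each
$j_n$ embeds $K_n$ as a final segment of $K_{n+1}$. Hence the direct limit
$\Omega_F(K)$ satisfies $F(\Omega_F(K))\simeq\Omega_F(K)$.

Call $\Delta$ {\bf exceptional} if $|\Delta^{<0_\Delta}|=1$ and $\Delta$
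has a last element. We may start the construction with:
\begin{itemize}
\item[(a)] $|K|=1$, if $F=F_\leq$;
\item[(b)] $|K|=1$, if $F=F_<$ and $\Delta^{<0_\Delta}$ has a last element;
\item[(c)] $|K|=2$, if $F=F_<$ and $\Delta$ is exceptional. Here $F(K)$ is
$\Delta$ followed by one point.
\end{itemize}

\begin{proposition}\label{orbit}
Let $\iota$ map $\Gamma\neq\emptyset$ isomorphically onto a final segment
of $F(\Gamma)$. Then $\Gamma$ is isomorphic to a final segment of
$\Omega_F(K)$, with $K$ as in (a), (b) or (c). If $\iota$ is onto, then
$\Gamma\simeq\Omega_F(K)$. Moreover, $\iota E\subseteq F(E)$ for every
final segment $E$ of $\Gamma$.
\end{proposition}
\begin{proof}
Put $v(x)=\min\supp\iota x$ if $\iota x\neq0$. If $\iota x=0$, then $x$ is
last in $\Gamma$, and we put $v(x)=x$. The map $v$ is weakly increasing.
If $\gamma>v(x)$, then the $\gamma$-ball of
$\langle\gamma{:}\delta\rangle$ lies in $F(\Gamma)$ above $\iota x$, hence
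in $\iota(\Gamma^{>x})$. By (\ref{ball}),
\begin{equation}\label{drop}
\gamma>v(x)\ \Longrightarrow\ \Gamma^{>\gamma}\ll\Gamma^{>x}\;.
\end{equation}
By Lemma~\ref{wf}, we cannot take $\gamma=x$ here. So $v(x)\geq x$ for all
$x$, which proves the last assertion. If an orbit $x_n=v^n(x)$ were
strictly increasing, then (\ref{drop}) would give
$\Gamma^{>x_{n+2}}\ll\Gamma^{>x_n}$ for all $n$, again contrary to
Lemma~\ref{wf}. So every orbit reaches the set $K$ of fixed points of $v$.

Let $x\in K$ with $\iota x\neq0$, and put $E=\Gamma^{>x}$. We have
$\iota E\subseteq F(E)$. Also, $F(E)$ lies above $\iota x$, and all
elements of $F(\Gamma)$ above $\iota x$ belong to $\iota E$. So
$\iota E=F(E)$, and $\iota x$ is the last element of $F(\Gamma)$ whose
support begins at $x$. Therefore its value at $x$ is last in
$\Delta^{<0_\Delta}$, and its value at each point of $E$ is last in
$\Delta$. In particular, $E\subseteq\supp\iota x$, so $E\simeq F(E)$ is
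well-ordered. The elements
$\langle\min E{:}\delta,\gamma{:}1\rangle$ of $F(E)$ decrease as $\gamma$
increases. Hence $E$ is finite, say $|E|=m$. Now
\[|F_<(E)|=|\Delta^{<0_\Delta}|\cdot\sum_{i<m}|\Delta|^i\geq m\,,\]
and $F_\leq(E)$ has one more element. So $F=F_<$, and either $m=0$, or
$m=1$ and $\Delta$ is exceptional.

It follows that $\Gamma$ has a last element, which lies in $K$ since
$v(x)\geq x$. It also follows that $K$ is a final segment as in (a), (b)
or (c). The restriction of $\iota$ to $K$ is $j_0$.

Put $\Gamma_n=\{x\mid v^n(x)\in K\}$. These final segments increase with
$n$ and exhaust $\Gamma$, and $\Gamma_{n+1}=\iota^{-1}F(\Gamma_n)$. Define
$\phi_n\colon\Gamma_n\to K_n$ by $\phi_0={\rm id}$ and
$\phi_{n+1}=F(\phi_n)\circ\iota|_{\Gamma_{n+1}}$. By induction, $\phi_n$ is
an embedding onto a final segment, it is onto if $\iota$ is, and
$\phi_{n+1}|_{\Gamma_n}=j_n\circ\phi_n$. Passing to the limit completes
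the proof.
\end{proof}

\begin{theorem}\label{uniq}
Let $0_\Delta$ be neither first nor last in $\Delta$.
\begin{itemize}
\item[1)] Equation (I) has exactly one solution.
\item[2)] If $\Delta^{<0_\Delta}$ has no last element, then (III) has no
solution. If $\Delta$ is exceptional, then (III) has exactly two
solutions, one of which is a singleton. In all other cases it has exactly
one.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition~\ref{orbit}, the solutions are the chains $\Omega_F(K)$
arising from (a), (b) and (c). If $\Delta$ is exceptional, then (b) yields
a singleton and (c) does not.
\end{proof}

A chain is {\bf transitive} if its automorphism group acts transitively on
it. Ordered abelian groups and ordered fields are examples. For such
$\Delta$, we can say exactly when a convex embedding exists.

\begin{corollary}\label{trans}
Let $\Delta$ be transitive with $|\Delta|\geq2$, and let $\Omega$ be the
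solution of (I). A non-empty chain $\Gamma$ embeds convexly in
$\Delta^\Gamma$ if and only if it is isomorphic to a final segment of
$\Omega$.
\end{corollary}
\begin{proof}
Note that $\Delta$ has no endpoints. Let $\iota$ be a convex embedding,
and let $a$ be the image of the last element of $\Gamma$
(Theorem~\ref{bound}). At each $\gamma\in\supp a$, apply an automorphism
of $\Delta$ sending $a(\gamma)$ to $0_\Delta$, and leave the other
coordinates alone. This defines an automorphism of $\Delta^\Gamma$ sending
$a$ to $0$. So we may assume that $\iota\Gamma$ is a final segment of
$F_\leq(\Gamma)$, and Proposition~\ref{orbit} applies.

Conversely, let $E$ be a final segment of $\Omega$. By the last assertion
of that proposition, an isomorphism $\Omega\simeq F_\leq(\Omega)$ maps $E$
onto a final segment of $F_\leq(E)$. This is convex in $\Delta^E$.
\end{proof}

\section{Existence and number of solutions}\label{many}
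{\it In this section $0_\Delta$ is last in $\Delta$, and we fix
$\delta<0_\Delta$.} Equations (I) and (II) now coincide. We shall use the
facts that $\theta\leq\mu^{<\theta}=(\mu^{<\theta})^{<\theta}$ for
$\mu\geq2$, which hold because $\theta$ is regular.

Our tool is the iterated lexicographic power of [K--S, Section~4]. There
it yields a fixed point for powers with supports of size less than
$\theta$. The new point is that when $0_\Delta$ is last, the iteration
creates no increasing sequence of length $\theta$, so that the restriction
on supports is vacuous.

We allow other factors on the initial chain. Let $X$ be a chain with
factors $\Delta_x$, $x\in X$. For chains $Z\supseteq X$, put
$\Delta_z=\Delta$ for $z\notin X$, and let $F(Z)$ stand for $H_Z^{\leq0}$
or for $H_Z^{<0}$. Note that $P\subseteq X$.

\begin{proposition}\label{closure}
Assume that none of $X$, $\Delta$, $\Delta_x$ contains $\theta$, and that
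$P$ does not contain $\theta^*$. Then every embedding $j\colon X\to F(X)$
extends to an isomorphism $\Gamma\simeq F(\Gamma)$, for a chain
$\Gamma\supseteq X$ with the following properties.
\begin{itemize}
\item[1)] $\Gamma$ does not contain $\theta$.
\item[2)] If $|X|,|\Delta|,|\Delta_x|\leq\mu$ for all $x$, then
$|\Gamma|\leq\mu^{<\theta}$.
\item[3)] Let $E$ be a final segment of $X$ with $jE=F(E)$. Let $Y$ be a
cofinal subset of $X\setminus E$ without last element, such that
$\supp jy=\{y\}$ for $y\in Y$. Then $E$ is a final segment of $\Gamma$,
and $Y$ is cofinal in $\Gamma\setminus E$.
\end{itemize}
\end{proposition}
\begin{proof}
We build increasing chains $X_\alpha$, $\alpha\leq\theta$, starting with
$X_0=X$, and extend $j$ to embeddings $X_\alpha\to F(X_\alpha)$. Given
$X_\alpha$, choose $X_{\alpha+1}\supseteq X_\alpha$ so that $j$ extends to
an isomorphism of $X_{\alpha+1}$ onto
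$F(X_\alpha)\subseteq F(X_{\alpha+1})$. At limits take unions. Put
$\Gamma=X_\theta$. The {\it rank} of $x\in\Gamma$ is the least $\alpha$
with $x\in X_\alpha$. If $x\notin X$, then all elements of $P\cup\supp jx$
have smaller rank than $x$.

Suppose that $(x^0_\xi)_{\xi<\theta}$ is progressive in $\Gamma$. Applying
Lemma~\ref{derived} repeatedly, we obtain progressive sequences
$(x^n_\xi)_{\xi<\theta}$ with
\[x^{n+1}_\xi\in P\cup\supp jx^n_\xi\qquad(n<\omega,\ \xi<\theta)\;.\]
Ranks cannot decrease forever, so for each $\xi$ there is $n$ with
$x^n_\xi\in X$. As $\theta$ is regular and uncountable, the same $n$ works
for cofinally many $\xi$. This gives a progressive sequence in $X$, a
contradiction. So 1) holds.

Consequently, every well-ordered subset of $\Gamma$ has fewer than
$\theta$ elements, and lies in some $X_\alpha$ with $\alpha<\theta$. Hence
$j$ maps $\Gamma$ onto $F(\Gamma)$. Moreover,
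$|X_{\alpha+1}|\leq(|X_\alpha|+\mu)^{<\theta}$, and 2) follows by
induction.

We prove 3) for every $X_\alpha$ by induction; the limit step is clear. If
it holds for $X_\alpha$, then $jE=F(E)$ is a final segment of
$F(X_\alpha)$, so $E$ is a final segment of $X_{\alpha+1}$. If
$x\in X_{\alpha+1}\setminus E$, then $jx<0$ and $w=\min\supp jx$ lies in
$X_\alpha\setminus E$. Choose $y\in Y$ with $y>w$. Then $jx<jy$, so $x<y$.
\end{proof}

The first consequence shows that the set $P$ in Corollary~\ref{nowhere}
can be cofinal and otherwise arbitrary.

\begin{corollary}\label{sharp}
Let $Q\neq\emptyset$ be a chain without last element, with factors
$\Delta_q$ whose base points are not last. Then $Q$ is a cofinal subset of
a chain $\Gamma$ such that, with $\Delta_\gamma=\Delta$ for
$\gamma\notin Q$, we have $\Gamma\simeq H^{<0}$.
\end{corollary}
\begin{proof}
Form $X$ by giving each $q\in Q$ a new immediate predecessor $q^-$, with
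factor $\Delta$. Put $jq^-=\langle q^-{:}\delta\rangle$ and
$jq=\langle q^-{:}\delta,q{:}1_q\rangle$. Apply
Proposition~\ref{closure} with $F(Z)=H_Z^{<0}$, $\theta$ large,
$E=\emptyset$ and $Y=\{q^-\mid q\in Q\}$.
\end{proof}

From now on all factors are $\Delta$, and $F$ is $F_\leq$ or $F_<$. We
regard a solution $E$ as equipped with an isomorphism $E\simeq F(E)$. An
{\bf extension} of $E$ is a solution which has $E$ as a final segment and
whose isomorphism extends that of $E$. The union of an increasing sequence
of extensions is again an extension.

\begin{lemma}\label{extend}
Let $E$ be a solution and $A$ a non-empty chain, and let none of $E$, $A$,
$\Delta$ contain $\theta$. Then $E$ has a proper extension $E[A]$ which
does not contain $\theta$, has at most $(|E|+|A|+|\Delta|)^{<\theta}$
elements, and in which every final segment strictly larger than $E$
contains $A$.
\end{lemma}
\begin{proof}
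Let $Y=\omega\times A$ and $X=Y+E$. Extend the isomorphism $E\simeq F(E)$
by $jy=\langle y{:}\delta\rangle$ for $y\in Y$, and apply
Proposition~\ref{closure}. By 3), a final segment strictly larger than $E$
includes a non-empty final segment of $Y$, and so contains $A$.
\end{proof}

The next lemma uses a linear ordering of Kurepa's tree of increasing
sequences [Ku].

\begin{lemma}\label{kurepa}
If a chain $E$ does not contain $\theta$, there is a chain $\sigma E$ with
at most $(|E|+2)^{<\theta}$ elements which does not contain $\theta$ and
does not embed in $E$.
\end{lemma}
\begin{proof}
Let $\sigma E$ be the set of strictly increasing sequences in $E$ of
ordinal length. All these lengths are less than $\theta$. Fix a
well-ordering $\prec$ of the set $E$. Put $S<T$ if $S$ is a proper initial
segment of $T$, or if $T(\alpha)\prec S(\alpha)$ at the first $\alpha$
where both are defined and differ. Then $E\ll\sigma E$, so $\sigma E$ does
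not embed in $E$, by Lemma~\ref{wf}.

Suppose that $(S_\xi)_{\xi<\theta}$ is strictly increasing. By recursion
on $\alpha<\theta$, we find $c_\alpha$ with $S_\xi(\alpha)=c_\alpha$ for
all large $\xi$. By regularity, $S_\xi$ begins with
$(c_\beta)_{\beta<\alpha}$ for all large $\xi$. At most one of these
sequences has length $\alpha$. For the others, $S_\xi(\alpha)$ is weakly
$\prec$-decreasing, hence eventually constant. Now
$(c_\alpha)_{\alpha<\theta}$ is strictly increasing in $E$, a
contradiction.
\end{proof}

\begin{theorem}\label{spectrum}
Let $0_\Delta$ be last in $\Delta$, and $|\Delta|\geq2$. Let $\theta$ be
the least uncountable regular cardinal that does not embed in $\Delta$.
For an infinite cardinal $\kappa$, consider the condition
\begin{equation}\label{card}
(\lambda+|\Delta|)^{<\theta}\leq\kappa\quad\mbox{for all cardinals }
\lambda<\kappa\;.
\end{equation}
For each of (I), (II) and (III), the number of solutions of cardinality
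$\kappa$ is
\[\begin{cases}
2^\kappa&\mbox{if (\ref{card}) holds,}\\
\kappa^+&\mbox{if (\ref{card}) fails, $\Delta^*$ is well-ordered and }
|\Delta|\leq\kappa,\\
0&\mbox{otherwise.}
\end{cases}\]
\end{theorem}
\begin{proof}
{\it Assume first that (\ref{card}) holds.} There are at most $2^\kappa$
chains of cardinality $\kappa$. For each binary sequence $t$ of length
$\alpha\leq\kappa$, we construct a solution $E_t$ not containing $\theta$.
Let $E_\emptyset$ be given by Proposition~\ref{closure} for $X=\{x\}$ and
$jx=\langle x{:}\delta\rangle$. Put
\[E_{t0}=E_t[\sigma E_t]\,,\qquad E_{t1}=E_t[\sigma E_{t0}]\;,\]
and take unions at limits. Such a union does not contain $\theta$, because
each of its well-ordered subsets lies in an earlier term. By induction,
$|E_t|\leq(|\alpha|+|\Delta|)^{<\theta}\leq\kappa$ when $t$ has length
$\alpha<\kappa$. All extensions are proper, so $|E_t|=\kappa$ when $t$ has
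length $\kappa$.

We claim that neither of $E_{r0}$, $E_{r1}$ is isomorphic to a final
segment of the other. The chain $E_{r1}$ contains $\sigma E_{r0}$, so it
does not embed in $E_{r0}$ at all. Suppose that $E_{r0}$ is isomorphic to
a final segment $G$ of $E_{r1}$. Then $G$ contains $\sigma E_r$, so
$G\not\subseteq E_r$. By Lemma~\ref{extend}, $G$ contains $\sigma E_{r0}$.
This contradicts $G\simeq E_{r0}$, and the claim is proved.

Let $t\neq t'$ have length $\kappa$, and let $r$ be their longest common
initial segment. If $E_t\simeq E_{t'}$, then $E_{r0}$ and $E_{r1}$ are
isomorphic to final segments of one chain, contrary to the claim. So we
have $2^\kappa$ non-isomorphic solutions.

\smallskip
{\it Next let $\Gamma$ be any solution of cardinality $\kappa$.} We show
that if $\Gamma$ contains an infinite cardinal $\nu$, then
\begin{equation}\label{power}
(\lambda+|\Delta|)^\nu\leq\kappa\quad\mbox{for all }\lambda<\kappa\;.
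\end{equation}
Clearly $|\Delta|^\nu\leq|\Delta^\Gamma|=\kappa$, so we may assume that
$\lambda$ is infinite. There is $\gamma$ with
$|\Gamma^{>\gamma}|\geq\lambda$. For otherwise, $\Gamma$ would be an
increasing union of sets of size less than $\lambda$, giving
$|\Gamma|\leq\lambda$. Choose $x\leq\gamma$ and a strictly increasing
sequence $(w_\alpha)_{\alpha<\nu}$ above $x$. The elements
$\langle x{:}\delta,w_\alpha{:}\delta\rangle$ increase with $\alpha$ and
lie below all $\langle z{:}\delta\rangle$ with $z>x$. Since
$\Gamma\simeq F(\Gamma)$, it follows that $\Gamma$ has a strictly
increasing sequence $(u_\alpha)_{\alpha<\nu}$ and, above all its terms, a
subset $Z$ of cardinality $\lambda$. The elements
$\langle u_\alpha{:}\delta,z{:}\delta\rangle$ with $z\in Z$ form a copy of
$\nu\times Z$ in $F(\Gamma)$. Choosing one point from each copy of $Z$, we
see that $\Gamma$ has at least $\lambda^\nu$ non-empty well-ordered
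subsets. Each supports an element of $F(\Gamma)$, and (\ref{power})
follows.

For $\gamma_0<\gamma_1<\gamma_2$, the elements
$\langle\gamma_0{:}\delta,\gamma_1{:}c,\gamma_2{:}c'\rangle$ show that
$\Gamma$ contains $\Delta\times\Delta$. In particular,
$|\Delta|\leq\kappa$. If $\theta>\aleph_1$, then $\Delta$ contains all
regular cardinals below $\theta$. A singular $\nu<\theta$ is a sum of
${\rm cf}\,\nu$ smaller regular cardinals, so it embeds in
$\Delta\times\Delta$. In this case (\ref{power}) holds for all infinite
$\nu<\theta$, which gives (\ref{card}). If $\theta=\aleph_1$ and $\Gamma$
contains $\omega$, then (\ref{power}) with $\nu=\aleph_0$ again gives
(\ref{card}).

\smallskip
{\it Finally, assume that (\ref{card}) fails.} By the above, every solution
of cardinality $\kappa$ is reverse well-ordered. So there are at most
$\kappa^+$ of them, and there are none unless $\Delta=\beta^*$ for an
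ordinal $\beta$ with $2\leq\beta<\kappa^+$. In that case let
$\Gamma=\alpha^*$ for an ordinal $\alpha$. All supports are finite, and
$\Delta^\Gamma\simeq(\beta^\alpha)^*$, where $\beta^\alpha$ is the ordinal
power. The normal function $\alpha\mapsto\beta^\alpha$ maps $\kappa^+$
into itself, so it has $\kappa^+$ fixed points $\alpha$ of cardinality
$\kappa$. For these, $\alpha^*$ solves (I) and (II). It also solves (III),
since $1+\alpha=\alpha$.
\end{proof}

Counting elements shows that the only finite solution under the hypotheses
of the theorem is the singleton, for (III) and $|\Delta|=2$. Condition
(\ref{card}) holds for $\kappa=\mu^{<\theta}$ whenever $\mu\geq|\Delta|$.
Together with Theorem~\ref{uniq}, this settles the two points left open
in [K--K--S2].

\begin{corollary}\label{answers}
Let $\Delta$ be any chain with base point and $|\Delta|\geq2$.
\begin{itemize}
\item[1)] Equation (III) is solvable if and only if $0_\Delta$ is last in
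$\Delta$ or $\Delta^{<0_\Delta}$ has a last element.
\item[2)] If $0_\Delta$ is not last, each equation has at most one special
solution. If $0_\Delta$ is last, then (I) and (II) have a proper class of
special solutions, and so does (III) if it has one at all.
\end{itemize}
\end{corollary}
\begin{proof}
Part 1) and the first assertion of 2) follow from Theorems~\ref{uniq}
and~\ref{spectrum}, together with the trivial case where $0_\Delta$ is
first. Let $0_\Delta$ be last. A solution of (II) has a last element, so
it has the final segment $\Delta^1\simeq\Delta$
([K--K--S2, Proposition~15]). Extensions of special solutions are special,
and by Lemma~\ref{extend} every solution has arbitrarily large extensions.
\end{proof}

\section{Simultaneous solutions}\label{simul}
For infinite $\Delta$, [K--K--S2, Corollary~17] determines when the three
equations have a common solution. The same idea covers all $\Delta$, and
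shows that the answer is the same for every solution of (I).

\begin{proposition}
A solution $\Gamma$ of (I) also solves (III) if and only if $0_\Delta$ is
not first in $\Delta$, and either $\Delta$ is finite or $\omega^*$ is a
final segment of $\Delta+\Delta^{\leq0_\Delta}$.
\end{proposition}
\begin{proof}
The chain $F_<(\Gamma)$ is isomorphic to $\Gamma$ with its last element
removed. So $\Gamma$ solves (III) if and only if it ends in $\omega^*$.
This fails if $0_\Delta$ is first, so assume that it is not. If $E$ is a
final segment of $\Gamma$, then so is $F_\leq(E)$, up to isomorphism. If
$\Delta$ is finite, iterating this from the last point gives arbitrarily
large finite final segments, so $\Gamma$ ends in $\omega^*$.

Let $\Delta$ be infinite. We know that $\Gamma$ ends in
$\Delta^{\leq0_\Delta}$. If $\Delta^{<0_\Delta}$ has no last element, then
neither $\Gamma$ nor $\Delta+\Delta^{\leq0_\Delta}$ ends in $\omega^*$.
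Otherwise $\Gamma$ has a two-element final segment $K$. Then it ends in
$F_\leq(K)\simeq(\Delta^{<0_\Delta}\times\Delta)+\Delta^{\leq0_\Delta}$,
and hence in the infinite chain $\Delta+\Delta^{\leq0_\Delta}$. The
assertion follows.
\end{proof}

Thus, if $0_\Delta$ is last, $|\Delta|\geq2$, and $\Delta$ is finite or
ends in $\omega^*$, then Theorem~\ref{spectrum} also counts the common
solutions of all three equations. For all other $\Delta$ there are none.

One problem remains open. If $0_\Delta$ is not last, Theorem~\ref{bound}
shows that the chains $\Gamma$ which embed convexly in $\Delta^\Gamma$
form a set up to isomorphism, but we have listed them only for transitive
$\Delta$. Corollary~\ref{trans} does not hold in general. For
$\Delta=\{-1,0,1\}$, the solution of (I) is $\omega^*$. Yet
$\Gamma=\omega+\omega^*$ embeds convexly in
$\Delta^\Gamma\simeq\Delta^\omega\times\mathbb Z$, because $\Delta^\omega$
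has adjacent elements. {\it Is there an equally explicit list for
arbitrary $\Delta$?}

\bigskip\noindent
{\bf References}
{\small
\begin{list}{}{\setlength{\labelwidth}{7.5em}\setlength{\labelsep}{0em}
\setlength{\leftmargin}{7.5em}\setlength{\itemsep}{0pt}}
\item[{[B--K--M--M]}\hfill] Berarducci, A.\ -- Kuhlmann, S.\ -- Mantova,
V.\ -- Matusinski, M.: Exponential fields and Conway's omega-map,
arXiv:1810.03029
\item[{[E--R]}\hfill] Erd\H{o}s, P.\ -- Rado, R.: A partition calculus in
set theory, Bull.\ Amer.\ Math.\ Soc.\ {\bf 62} (1956), 427--489
\item[{[H]}\hfill] Hausdorff, F.: Grundz\"uge der Mengenlehre, Veit,
Leipzig (1914)
\item[{[H--V]}\hfill] Hyttinen, T.\ -- V\"a\"an\"anen, J.: On Scott and
Karp trees of uncountable models, J.\ Symbolic Logic {\bf 55} (1990),
897--908
\item[{[K--K--S1]}\hfill] Kuhlmann, F.-V.\ -- Kuhlmann, S.\ -- Shelah, S.:
Exponentiation in power series fields, Proc.\ Amer.\ Math.\ Soc.\
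{\bf 125} (1997), 3177--3183
\item[{[K--K--S2]}\hfill] Kuhlmann, F.-V.\ -- Kuhlmann, S.\ -- Shelah, S.:
Functional equations for lexicographic products, arXiv:math/0107206;
published as Functorial equations for lexicographic products, Proc.\
Amer.\ Math.\ Soc.\ {\bf 131} (2003), 2969--2976. Statements are cited by
their numbers in the arXiv version.
\item[{[K--S]}\hfill] Kuhlmann, S.\ -- Shelah, S.: $\kappa$-bounded
exponential-logarithmic power series fields, Ann.\ Pure Appl.\ Logic
{\bf 136} (2005), 284--296; arXiv:math/0512220
\item[{[Ku]}\hfill] Kurepa, G.: Ensembles ordonn\'es et leurs
sous-ensembles bien ordonn\'es, C.\ R.\ Acad.\ Sci.\ Paris {\bf 242}
(1956), 2202--2203
\end{list}}
\end{document}
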